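\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
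\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\st}{\mathsf t}
\newcommand{\tP}{\widetilde P}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\title{The Triangle Diagram and the Spectral Gap of\\
Sliding-Window Occupation Count Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an irreducible aperiodic reversible kernel on $m$ states, with
eigenvalues $\lambda_j$ and spectral gap $\gamma$. Sliding a window of
length $n$ along a stationary trajectory induces a reversible kernel
$\tP_n$ on occupation counts. Xiang and Zhang showed that
$\Gap(\tP_n)^{-1}$ has order $mn/\gamma$ in the worst case. We study its
order for a given kernel. Put
$\sT=\sum_{j\ge2}\lambda_j^2(1-\lambda_j)^{-3}$. For lazy simple random
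walk on any finite connected vertex-transitive graph, and for every $n$, we
prove
\[
 \Gap(\tP_n)^{-1}\asymp\frac n\gamma+\min\{n^2,\sqrt{n\sT}\},
\]
with constants depending only on the degree. Thus linear statistics
determine the gap at all window lengths exactly when $\sT=O(\gamma^{-3})$.
On discrete tori this holds in dimensions at most five and fails from
dimension six on. For arbitrary $P$ we prove the dimension-free bound
$\Gap(\tP_n)^{-1}\le C(n\tmix+\min\{n^2,\sqrt{n\sT}\})$. For lazy kernels
it implies the worst-case order of Xiang and Zhang, and among lazy symmetric
kernels the optimal factor is of order $m^{1/3}$ instead of $m$. The upper
bounds combine loop reversal with a martingale decomposition. The lower
bound tests a single traversal of a geodesic.
\end{abstract}

\tableofcontents

\section{Introduction}

A Poincar\'e constant is a supremum over all test functions, and one would
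like to know when a few explicit tests already give its order. For
log-concave measures on $\mathbb R^d$, Kannan, Lov\'asz and
Simonovits~\cite{KLS} conjectured that linear functions suffice, up to a
universal factor. This is now a theorem; see Bizeul, Klartag and
Lehec~\cite{BKL}.

Xiang and Zhang~\cite{XZ}, continuing work with Xin~\cite{XXZ}, considered
a discrete counterpart built from a Markov trajectory. Let $P$ be an
irreducible reversible kernel on a set $\Omega$ of $m\ge2$ states, with
stationary law $\pi$ and spectral gap $\gamma$. Let $(X_t)_{t\in\mathbb Z}$
be the stationary chain. The counts in a window of length $n$ and the
associated \emph{count kernel} are
\[
 K_t=\sum_{j=0}^{n-1}e_{X_{t+j}},\qquad
 \tP_n(k,k')=\Pp(K_1=k'\mid K_0=k),
\]
where $e_x$ is the unit vector at $x$. This kernel is reversible for the law
of $K_0$, and its Poincar\'e constant is
\[
 \tau_n=\Gap(\tP_n)^{-1}=\sup_F\frac{\Var F(K_0)}{\cD(F)},
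 \qquad \cD(F)=\frac12\E\{F(K_1)-F(K_0)\}^2 .
\]
Linear functions of the counts suggest the scale $n/\gamma$. The main
theorem of~\cite{XZ} is that $\tau_n\le1080\,mn/\gamma$, and that the order
$m$ of the prefactor is optimal.

That theorem describes the worst kernel, and its extremal examples have very
uneven stationary masses. It does not tell us how much relaxation a given
chain loses when its path is compressed to counts. For random walk on a
large graph, the two scales $n/\gamma$ and $mn/\gamma$ differ by the number
of vertices. We determine $\tau_n$ up to constants, at every window length,
on all vertex-transitive graphs of bounded degree. The answer involves the
third power of the Green operator. The same quantity gives upper bounds for
general kernels that do not mention $m$.

\subsection{Notation and conventions}

The kernel $P$ is aperiodic throughout. Its eigenvalues are
$1=\lambda_1>\lambda_2\ge\dots\ge\lambda_m$, its eigenfunctions $\phi_j$ are
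orthonormal in $L^2(\pi)$, and $\gamma=1-\lambda_2$. We write
\[
 q_t(x,y)=\frac{P^t(x,y)}{\pi(y)}=\sum_j\lambda_j^t\phi_j(x)\phi_j(y).
\]
The total-variation mixing time at level $1/4$ is $\tmix\ge1$; see~\cite{LPW}.
A kernel is lazy if $P(x,x)\ge1/2$ for all $x$, and its spectrum is then
nonnegative. We write $\tau_n^{\mathrm{lin}}$ for the supremum defining
$\tau_n$ restricted to linear $F$. The letters $c,C$ denote positive
constants that may change from line to line. They are universal in
Sections~\ref{sec:prelim}--\ref{sec:upper}.

For lazy simple random walk on a regular graph, put $p_t=P^t$ and
\[
 h_t=\max_xp_t(x,x)-\frac1m,\qquad \bar p_t=\frac1m+h_t .
\]
Since $P$ is positive semidefinite, $h_t$ is nonnegative and nonincreasing,
and $p_t(x,y)\le\bar p_t$ for all $x,y$.

\subsection{Main results}

\begin{definition}[Triangle diagram]
Set
\[
 \st(x)=\sum_{j\ge2}\frac{\lambda_j^2\,\phi_j(x)^2}{(1-\lambda_j)^3},\qquad
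 \sT=\pi(\st)=\sum_{j\ge2}\frac{\lambda_j^2}{(1-\lambda_j)^3},\qquad
 \sT_*=\max_x\st(x).
\]
For lazy simple random walk on a regular graph, also set
$\triangle=1+\sum_{t\ge0}(t+1)^2h_t$.
\end{definition}

Expanding $(1-\lambda)^{-3}$ in powers of $\lambda$ gives
$\sT\le\sT_*\le m\triangle$. On a vertex-transitive graph, $\sT_*=\sT$.

\begin{theorem}[Order of the count gap]
\label{thm:main}
Let $P$ be lazy simple random walk on a connected $D$-regular graph with $m$
vertices, and let $n\ge1$.
\begin{enumerate}
\item[(i)] If the graph is vertex-transitive, then
\[
 \tau_n\asymp\frac n\gamma+\min\{n^2,\sqrt{n\sT}\},
\]
with constants depending only on $D$.
\item[(ii)] If $\triangle\le A$, with no symmetry assumption, then
\[
 \tau_n\asymp\frac n\gamma+\min\{n^2,\sqrt{nm}\},
\]
with constants depending only on $D$ and $A$.
\end{enumerate}
\end{theorem}

Here $\tau_n^{\mathrm{lin}}\asymp n/\gamma$ by Lemma~\ref{lem:known}. The
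theorem therefore says exactly when the analogue of the
Kannan--Lov\'asz--Simonovits principle holds.

\begin{corollary}[Linear statistics and the critical dimension]
\label{cor:kls}
In the setting of Theorem~\ref{thm:main}(i),
\[
 \sup_{n\ge1}\frac{\tau_n}{\tau_n^{\mathrm{lin}}}\asymp1+\gamma\,\sT^{1/3}.
\]
On the torus $(\mathbb Z/L\mathbb Z)^d$, with $d$ fixed and $L\ge3$, this is
of order
\[
 1\quad(d\le5),\qquad(\log L)^{1/3}\quad(d=6),\qquad L^{d/3-2}\quad(d\ge7).
\]
On any family of regular expanders of bounded degree,
\[
 \tau_n\asymp n^2\ \ (n\le m^{1/3}),\qquad
 \tau_n\asymp\sqrt{nm}\ \ (m^{1/3}\le n\le m),\qquad
 \tau_n\asymp n\ \ (n\ge m).
\]
\end{corollary}

The upper bounds need neither a graph nor any symmetry.

\begin{theorem}[Dimension-free upper bounds]
\label{thm:upper}
There is a universal constant $C$ such that every irreducible aperiodic
reversible kernel and every $n\ge1$ satisfy
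\begin{equation}
 \tau_n\le C\Bigl(n\,\tmix+\min\{n^2,\sqrt{n\sT}\}\Bigr).
 \label{eq:upper-mix}
\end{equation}
If the spectrum of $P$ is nonnegative, then also
\begin{equation}
 \tau_n\le C\Bigl(\frac n\gamma+\min\{n^2,\sqrt{n\sT_*}\}\Bigr).
 \label{eq:upper-gap}
\end{equation}
\end{theorem}

\begin{corollary}[Comparison constants]
\label{cor:constants}
Let $P$ be lazy, and let $\pi_*=\min_x\pi(x)$. Then
\[
 \tau_n\le Cn\sum_{j\ge2}\frac1{1-\lambda_j}\le\frac{Cmn}\gamma,
 \qquad \tau_n\le\frac{Cn}{\gamma\,\pi_*^{1/3}},
\]
and $\tau_n\le Cn/\gamma$ whenever $n\ge1/(\gamma\pi_*)$. Among lazy
symmetric kernels on $m$ states, the supremum of $\gamma\tau_n/n$ over $P$
and $n$ is of order $m^{1/3}$.
\end{corollary}

\begin{remark}[Both terms are needed]
Expanders have $\tmix=O(\log m)$, so the second term
in~\eqref{eq:upper-mix} cannot be dropped. Nor can $\tmix$ be replaced by
$1/\gamma$. Indeed, the second term is at most $nm^{1/3}/\gamma$, whereas
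\cite[Theorem~1.4]{XZ} gives positive kernels with $\tau_n\ge mn/\gamma$ for
some $n$.
\end{remark}

\subsection{Proof sketch of Theorem~\ref{thm:main}}

We begin with a heuristic. Run for $\ell^2$ steps, the count chain erases
about $\ell$ letters at an end of the window. Meanwhile that end explores a
critical branching random walk of height $\ell$. When it meets the rest of
the path, the counts no longer record which strand leads to the end, and
erasure resumes at a new place. Such a meeting becomes likely when
$n\ell^2\approx\sT$. There are $n/\ell$ pieces to erase, which suggests
$\tau_n\approx n\ell\approx\sqrt{n\sT}$.

For the upper bound, split $F(K_1)$ into martingale increments over blocks
of length $\ell$. On the event $X_0=X_s$, reversing the loop $[0,s]$
preserves the counts and carries a block near $s$ to the end of the window.
There it can be erased by $O(\ell)$ shifts. The error made by inserting this
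event is a second moment with three sums over time, and this produces $\sT$.

For the lower bound, fix a geodesic that the window traverses exactly once.
Our test function measures the mass of the shorter of the two paths attached
to it. The function changes slowly until those paths touch. When $\triangle$
is large, most contacts are brief, and a jump at each of them would cost a
factor $\triangle$ too much. We add a Green-function interaction that raises
the test function to its maximum before a typical contact.

\subsection{Related work and explanation}

The closest results are those of Xiang, Xin and Zhang~\cite{XXZ} and of Xiang
and Zhang~\cite{XZ}. The former give a kernel-dependent bound of order $n$
for positive kernels, together with the computation for linear statistics.
The latter prove the worst-case bound, which also covers periodic kernels,
and find the exact two-state constant. We use their short-window estimate.
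Their proof permutes excursions from a fixed anchor state. We also rearrange
the path without changing its counts, but we use self-intersections at all
states.

Reversing a loop at the end of a path is the rotation of P\'osa~\cite{Posa},
which also appears in polymer simulation~\cite{Mansfield}.
Lemma~\ref{lem:mixingale} is the mixingale argument of McLeish~\cite{McLeish}.
The name of $\sT$ comes from percolation~\cite{AN}. The sum of
$(1-\lambda_j)^{-1}$ is Kemeny's constant. The sum of $(1-\lambda_j)^{-2}$
governs intersection times of transitive chains~\cite{PSSS}, and
Hermon~\cite{Hermon} relates higher powers to mixing.

Dimension six is also critical for the branching capacity of a random walk
range; see Schapira~\cite{Schapira}. Lemma~\ref{lem:concentration} is modeled
on the concentration of Green-function sums used in that work and in
Lawler's treatment of intersections~\cite{Lawler}. To cover all transitive
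graphs, we use the spectral embedding of Lyons and Oveis Gharan~\cite{LOG}
and a growth theorem of Tessera and Tointon~\cite{TT}.

\subsection{Proof Roadmap and Paper Structure}

Section~\ref{sec:prelim} sets up the operations on path space.
Section~\ref{sec:triangle} estimates the contribution of one block, and
Section~\ref{sec:upper} sums the blocks to prove Theorem~\ref{thm:upper}.
Section~\ref{sec:heat} contains two estimates for transitive graphs.
Section~\ref{sec:lower} constructs the test function and completes the proofs
of Theorem~\ref{thm:main} and the corollaries.

\section{Energies, Loop Reversal, and Erasure}
\label{sec:prelim}

\subsection{Short windows and linear statistics}

\begin{lemma}[Known estimates]
\label{lem:known}
For every $n\ge1$, one has $\tau_n\le C(n^2+n/\gamma)$. If the spectrum is
nonnegative, then $n/\gamma\le\tau_n^{\mathrm{lin}}\le2n/\gamma$.
\end{lemma}

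\begin{proof}
Lemmas~3.1 and~3.2 of~\cite{XZ} give, for $n\ge2$,
\[
 \cD(F)\ge\frac{1-e^{-1}}2\,\frac{\min\{1,n\gamma\}}{n^2}\Var F(K_0).
\]
Also $\tau_1=1/\gamma$. For the second claim, follow~\cite[Lemma~8.2]{XZ}.
The variance and the energy are both diagonal in the statistics
$\sum_xk_x\phi_j(x)$, with entries $\sum_{0\le s,t<n}\lambda_j^{|s-t|}$ and
$1-\lambda_j^n$. For fixed $s$, the sum over $t$ lies between
$(1-\lambda_j^n)/(1-\lambda_j)$ and twice this number.
\end{proof}

\subsection{Operators on path space}

We work in $L^2$ of the two-sided path, with norm $\|\cdot\|$. A random
variable \emph{lives on} a time interval if it is a function of the letters
$X_t$ in that interval. Write $\E_{[a,b]}$, $\E_{\ge a}$ and $\E_{\le b}$ for
the corresponding conditional expectations. By the Markov property,
\[
 \E_{\ge a}\E_{\le b}=\E_{\le b}\E_{\ge a}=\E_{[a,b]}\qquad(a\le b).
\]
The shift $\theta^i$ replaces each $X_t$ by $X_{t+i}$, and the reflection
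$\sR_s$ replaces each $X_t$ by $X_{s-t}$. Both are isometries, and
$\theta^{-i}\sR_s=\sR_{s-i}$. For a fixed integer $\ell\ge1$, put
\[
 \sS=\E_{\ge0}\theta^{-1},\qquad \sA=\frac1\ell\sum_{i=1}^\ell\sS^i .
\]
These are contractions, and
$\sS^i=\E_{\ge0}\theta^{-i}=\theta^{-i}\E_{\ge i}$ for $i\ge1$.

Fix $F$ with $\E F(K_0)=0$, and write
\[
 H_t=F(K_t),\qquad H=H_1,\qquad \sigma=\|H_1-H_0\|=\sqrt{2\cD(F)},\qquad
 J_s=q_0(X_0,X_s)-1 .
\]
Thus $H$ lives on $[1,n]$, and $\|H_i-H_j\|\le|i-j|\sigma$.

\begin{lemma}[Loop reversal]
\label{lem:reversal}
If $2\le s\le n$ and $Z$ lives on $[1,s-1]$, then
\[
 \ip HZ=\ip H{\sR_sZ}+\ip H{\sR_s(ZJ_s)}-\ip H{ZJ_s}.
\]
\end{lemma}

\begin{proof}
We have $1+J_s=\one_{\{X_0=X_s\}}/\pi(X_s)$ and $\sR_sJ_s=J_s$. On
$\{X_0=X_s\}$, reversing the order of $X_1,\dots,X_{s-1}$ preserves $K_1$.
By detailed balance it also preserves the probability of the word
$X_0,\dots,X_n$. Hence $\ip H{Z(1+J_s)}=\ip H{(\sR_sZ)(1+J_s)}$.
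\end{proof}

\begin{lemma}[Erasure]
\label{lem:erasure}
For every $Z\in L^2$ and every integer $M\ge1$,
\[
 |\ip HZ|\le\ell\sigma\sum_{k=0}^{M-1}
 \min\{\|\sA Z\|,\|\E_{\ge k\ell}Z\|\}+\|H\|\,\|\E_{\ge M\ell}Z\|.
\]
\end{lemma}

\begin{proof}
Stationarity gives $\ip{H_{i+1}-H_i}Z=\ip{H_1-H_0}{\sS^iZ}$. Summing over
$1\le i\le M\ell$,
\[
 \ip HZ=\ip{H_{M\ell+1}}Z-\ell\sum_{k=0}^{M-1}\ip{H_1-H_0}{\sS^{k\ell}\sA Z}.
\]
The norm of $\sS^{k\ell}\sA Z$ is at most $\|\sA Z\|$ and at most
$\|\E_{\ge k\ell}Z\|$. Finally, $H_{M\ell+1}$ lives on $[M\ell,\infty)$.
\end{proof}

\begin{lemma}[Summing blocks]
\label{lem:mixingale}
Let $b$ range over at most $N$ integers. Suppose that $Z_b$ lives on
$(-\infty,(b+3)\ell]$ and that $\|\E_{\le(b+3-j)\ell}Z_b\|\le a_jw_b$ for
$0\le j\le M$. Then
\[
 \Bigl\|\sum_bZ_b\Bigr\|\le
 \Bigl(\sum_{j<M}a_j+\sqrt N\,a_M\Bigr)\Bigl(\sum_bw_b^2\Bigr)^{1/2}.
\]
\end{lemma}

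\begin{proof}
Write $Z_b$ as $\E_{\le(b+3-M)\ell}Z_b$ plus the sum over $0\le j<M$ of
$(\E_{\le(b+3-j)\ell}-\E_{\le(b+2-j)\ell})Z_b$. For fixed $j$, these
differences are orthogonal in $b$. Apply the triangle inequality and
Cauchy--Schwarz to the remaining terms.
\end{proof}

\section{A triangle estimate for one block}
\label{sec:triangle}

The variable $J_s$ has a large norm. Averaging over the position $s$ and
over $\ell$ erasure steps reduces this norm to a triangle diagram.

\begin{lemma}[One-block estimate]
\label{lem:block}
Let $\eta$ live on $[2\ell,t]$. Suppose that a finite measure $\nu$ and a
number $B$ satisfy
\[
 \E[\eta^2;\,X_{2\ell}=x,\ X_t=y]\le\pi(x)\nu(y),\qquad
 \nu P^a(1+\st/\ell^3)\le B
\]
for all $x,y$ and all $a\ge0$. With $I=(t+\ell,t+2\ell]$, put
\[
 \Psi=\frac1\ell\sum_{s\in I}\eta J_s,\qquad
 \Psi^*=\frac1\ell\sum_{s\in I}\sR_s(\eta J_s).
\]
Then $\|\sA\Psi\|+\|\sA\Psi^*\|\le C\sqrt B$.
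\end{lemma}

\begin{proof}
The constant $-1$ in $J_s$ contributes at most $\|\eta\|\le\sqrt B$ to each
norm. We therefore replace $J_s$ by $q_0(X_0,X_s)$.

Both $\eta$ and $\sR_s\eta$ live on $[\ell,\infty)$. For $1\le i\le\ell$, the
operator $\E_{\ge i}$ turns $q_0(X_0,X_s)$ into $q_i(X_i,X_s)$. Put $w=s-i$,
which lies in $(t,t+2\ell)$. Then $|\sA\Psi|$ and $|\sA\Psi^*|$ are at most
\[
 \ell^{-2}\sum_{i=1}^\ell\ \sum_{t<w<t+2\ell}|c_{i,w}|\,q_i(X_0,X_w),
\]
with $c_{i,w}=\theta^{-i}\eta$ and $c_{i,w}=\sR_w\eta$, respectively. By
Cauchy--Schwarz, the squared norm is at most
\begin{equation}
 \ell^{-4}\sum_{i,i'}\sum_{w,w'}
 \E\bigl[c_{i,w}^2\,q_i(X_0,X_w)\,q_{i'}(X_0,X_{w'})\bigr].
 \label{eq:four-sum}
\end{equation}
Let $d_k(x)=q_k(x,x)\ge0$. We claim that each expectation is at most
$\nu P^a(d_{i+i'+|w-w'|})$ for a suitable $1\le a\le3\ell$.

In the first case, $c_{i,w}$ lives on $[2\ell-i,t-i]$. Under the measure
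$c_{i,w}^2\,d\Pp$, the joint law of $X_0$ and $(X_u)_{u\ge t-i}$ is dominated
by the product of $\pi$ and the law of a chain started from $\nu$.
Integrating $X_0$ gives $q_{i+i'}(X_w,X_{w'})$. Integrating the later of
$X_w,X_{w'}$ proves the claim with $a=\min\{w,w'\}-t+i$.

In the second case, $c_{i,w}$ lives on $[w-t,w-2\ell]$. The joint law of
$X_0$ and $(X_u)_{u\ge w-2\ell}$ is now dominated by the product of
$\nu P^{w-t}$ and the stationary law. Since $w'>w-2\ell$, integrating
$(X_w,X_{w'})$ proves the claim with $a=w-t$.

For fixed $i,i'$, each value of $(a,|w-w'|)$ arises from at most two pairs
$(w,w')$. Moreover,
\[
 \sum_{i,i'=1}^\ell\sum_{k=0}^{2\ell-1}d_{i+i'+k}
 =2\ell^3+\sum_{j\ge2}\phi_j^2\,
 \frac{\lambda_j^2(1-\lambda_j^\ell)^2(1-\lambda_j^{2\ell})}{(1-\lambda_j)^3}
 \le2\ell^3+4\st .
\]
Thus~\eqref{eq:four-sum} is at most $2\ell^{-4}\cdot3\ell\cdot4\ell^3B=24B$.
\end{proof}

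\section{Dimension-free upper bounds}
\label{sec:upper}

Fix $\delta=1/400$. Theorem~\ref{thm:upper} will follow from the next
proposition.

\begin{proposition}[Poincar\'e inequality at scale $\ell$]
\label{prop:upper}
There is a universal $N_0$ with the following property. Let $\ell\ge3$ and
$n\ge N_0\ell$, and assume one of these conditions:
\begin{enumerate}
\item[(M)] $q_\ell\ge1-\delta$ everywhere, and $\sT\le n\ell^2$;
\item[(G)] the spectrum is nonnegative, $\lambda_2^\ell\le\delta$, and
$\sT_*\le n\ell^2$.
\end{enumerate}
Then $\tau_n\le Cn\ell$.
\end{proposition}

Put $N=\lfloor n/\ell\rfloor$ and $M=\lceil\sqrt N\rceil$. We take $N_0$ large
whenever needed. Under either condition, $P^\ell$ has norm at most $\delta$
on centered functions. Under (G), Cauchy--Schwarz and the bound
$\lambda^{\ell-2}(1-\lambda)^3\le C\ell^{-3}$ on $[0,1]$ give
\begin{equation}
 \|q_t-1\|_\infty\le\sT_*\max_{0\le\lambda\le\lambda_2}
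 \lambda^{t-2}(1-\lambda)^3\le CN\delta^{j-1}
 \qquad(t\ge j\ell,\ j\ge1).
 \label{eq:sup}
\end{equation}
In particular, $q_t\le2$ for $t\ge M\ell$ under (G).

\subsection{Martingale blocks}

Let $u=2M\ell$. For $3M<b\le N-3$, define
\[
 \xi_b=\E_{[u,b\ell]}H-\E_{[u,(b-1)\ell]}H,\qquad \xi=\sum_b\xi_b .
\]
Then $\E_{\le(b-1)\ell}\xi_b=0$ and $\sum_b\|\xi_b\|^2=\|\xi\|^2\le\|H\|^2$.

Comparing $H$ with $H_u$ and with $H_{1-4\ell}$ gives
$\|H-\E_{[u,(N-3)\ell]}H\|\le(u+4\ell)\sigma$. Comparing it with
$H_{(3M+1)\ell}$ gives
$\|\E_{\le3M\ell}H\|\le(3M+1)\ell\sigma+\delta\|H\|$. Therefore
\begin{equation}
 \|H-\xi\|\le C\sqrt{n\ell}\,\sigma+\delta\|H\|.
 \label{eq:trim}
\end{equation}

Under (G), set $\eta_b=\xi_b$. Under (M), set
\[
 \eta_b=W_{2\ell}\,\xi_b\,W_{b\ell},\qquad
 W_t=\frac1{q_\ell(X_t,X_{t+\ell})}\le2 .
\]
Weighting the path law by $W_t$ makes the letters up to time $t$ independent
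of those from time $t+\ell$ on, and both parts remain stationary. Given
either part, $W_t$ has mean one and variance at most $2\delta$. The variables
$\xi_b(W_{b\ell}-1)$ are thus martingale differences, and
\[
 \sum_b\eta_b-\xi=W_{2\ell}\sum_b\xi_b(W_{b\ell}-1)+(W_{2\ell}-1)\xi .
\]
In both cases $\eta_b$ lives on $[2\ell,(b+1)\ell]$, and
\begin{equation}
 \Bigl\|\sum_b\eta_b-\xi\Bigr\|\le5\sqrt\delta\,\|H\|,\qquad
 \|\eta_b\|\le4\|\xi_b\|,\qquad \E_{\le(b-1)\ell}\eta_b=0 .
 \label{eq:eta}
\end{equation}

Let $I_b=((b+2)\ell,(b+3)\ell]$, and define
\[
 \Upsilon_b=\frac1\ell\sum_{s\in I_b}\sR_s\eta_b,\qquad
 \Psi_b=\frac1\ell\sum_{s\in I_b}\eta_bJ_s,\qquad
 \Psi_b^*=\frac1\ell\sum_{s\in I_b}\sR_s(\eta_bJ_s).
\]
Write $\Upsilon,\Psi,\Psi^*$ for their sums over $b$. By
Lemma~\ref{lem:reversal},
\begin{equation}
 \Bigl\langle H,\sum_b\eta_b\Bigr\rangle
 =\ip H\Upsilon+\ip H{\Psi^*}-\ip H\Psi .
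 \label{eq:identity}
\end{equation}
The last part of~\eqref{eq:eta} shows that $\E_{\ge4\ell}\Upsilon=0$. Hence
\begin{equation}
 |\ip H\Upsilon|=|\ip{H-H_{4\ell}}\Upsilon|
 \le16\ell\sigma\sum_b\|\xi_b\|\le C\sqrt{n\ell}\,\sigma\|H\|.
 \label{eq:upsilon}
\end{equation}

Apply Lemma~\ref{lem:block} to $\eta_b$ with $t=(b+1)\ell$. Under (M), we have
$\eta_b^2\le4W_{2\ell}\xi_b^2W_{b\ell}$, so we may take
$\nu=4\|\xi_b\|^2\pi$. Under (G), we have $q_{u-2\ell}\le2$, so we may take
$\nu(y)=2\E[\xi_b^2;X_t=y]$. In either case $B=CN\|\xi_b\|^2$ is admissible,
and
\begin{equation}
 \|\sA\Psi_b\|+\|\sA\Psi_b^*\|\le C\sqrt N\,\|\xi_b\|.
 \label{eq:local}
\end{equation}

\subsection{Decay away from the ends of a loop}

\begin{lemma}[Two-sided projections]
\label{lem:projection}
Let $s\in I_b$ and $0\le k,k'\le M$, with $\max\{k,k'\}\ge3$. Then
\[
 \|\E_{[k\ell,s-k'\ell]}(\eta_bJ_s)\|\le\rho(k,k')\|\xi_b\|,\qquad
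 \rho(k,k')=C\sqrt N\,4^{-k-k'}+\delta\,4^{-k}.
\]
For $\sR_s(\eta_bJ_s)$, the same bound holds with $\rho(k',k)$.
\end{lemma}

\begin{proof}
The second assertion is the reflection of the first. Under (M), the weight
$W_{2\ell}$ gives $\E_{\ge3\ell}(\eta_bJ_s)=0$, and the weight $W_{b\ell}$
gives $\E_{\le b\ell}(\eta_bJ_s)=0$. The projection therefore vanishes.

Assume (G). Given the letters from time $u$ on, $X_{k\ell}$ has density at
most two with respect to $\pi$. If $k'\le2$, the projection equals
\[
 \xi_b\{q_{(k+k')\ell}(X_{k\ell},X_{s-k'\ell})-1\}.
\]
Its squared norm is at most
$2\|\xi_b\|^2\|q_{2(k+k')\ell}-1\|_\infty$, and~\eqref{eq:sup} applies.

If $k'\ge3$, put $v=s-2\ell$ and note that $s-k'\ell\ge u$. First project
onto $[k\ell,v]$, which gives $\xi_b\{q_{(k+2)\ell}(X_{k\ell},X_v)-1\}$. The
required projection is then $(P^{(k+2)\ell}f-\pi(f))(X_{k\ell})$, where $f$
is the random function
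\[
 f(y)=\pi(y)^{-1}\,\E_{[u,s-k'\ell]}\bigl(\xi_b\one_{\{X_v=y\}}\bigr).
\]
Conditional Cauchy--Schwarz gives
$\E\|f\|_{L^2(\pi)}^2\le\|q_{(k'-2)\ell}\|_\infty\|\xi_b\|^2$.
By~\eqref{eq:sup}, the squared norm of the projection is at most
\[
 2\delta^{2(k+2)}\bigl(1+CN\delta^{k'-3}\bigr)\|\xi_b\|^2 .
\]
Since $\delta\le1/16$, this proves the lemma.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\Theta$ be $\Psi$ or $\Psi^*$. We apply Lemma~\ref{lem:mixingale} twice,
with $w_b=\|\xi_b\|$.

First take $Z_b=\sA\Theta_b$. For $j\le4$, use $a_j=C\sqrt N$
from~\eqref{eq:local}. For $j\ge5$ and $1\le i\le\ell$,
Lemma~\ref{lem:projection} with $(k,k')=(0,j-2)$ gives
\[
 \|\E_{\le(b+3-j)\ell}\sS^i\Theta_b\|\le\|\E_{[0,(b+4-j)\ell]}\Theta_b\|
 \le(C\sqrt N\,4^{-j}+\delta)\|\xi_b\|.
\]
Since $N4^{-M}\le C$, it follows that $\|\sA\Theta\|\le C\sqrt N\|H\|$.

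Next take $Z_b=\E_{\ge k\ell}\Theta_b$ with $3\le k\le M$. We may use
$a_j=\rho(k,(j-1)_+)$ for $\Psi$, and $a_j=\rho((j-1)_+,k)$ for $\Psi^*$.
Summing yields
\[
 \|\E_{\ge k\ell}\Psi\|\le C\sqrt N\,4^{-k}\|H\|,\qquad
 \|\E_{\ge k\ell}\Psi^*\|\le(C\sqrt N\,4^{-k}+3\delta)\|H\|.
\]
For $N_0$ large, Lemma~\ref{lem:erasure} now gives
\[
 |\ip H\Theta|\le C\sqrt{n\ell}\,\sigma\|H\|+4\delta\|H\|^2 .
\]
Combine this with~\eqref{eq:trim}--\eqref{eq:upsilon} to obtain
\[
 \|H\|^2\le C\sqrt{n\ell}\,\sigma\|H\|+(9\delta+5\sqrt\delta)\|H\|^2 .
\]
The last coefficient is less than $1/2$. Hence $\|H\|^2\le Cn\ell\,\cD(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For reversible kernels, $1/\gamma\le C\tmix$, and $q_\ell\ge1-\delta$ for all
$\ell\ge C\tmix$. These are the standard comparisons of relaxation and
separation with total variation~\cite[Chapters~4, 6 and~12]{LPW}. Thus (M)
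holds for $\ell=\lceil C\tmix+\sqrt{\sT/n}\,\rceil$. For nonnegative spectrum,
(G) holds for $\ell=\lceil C/\gamma+\sqrt{\sT_*/n}\,\rceil$.

If $n\ge N_0\ell$, Proposition~\ref{prop:upper} gives $\tau_n\le Cn\ell$. If
$n<N_0\ell$, Lemma~\ref{lem:known} gives the same bound. Therefore
$\tau_n\le C\min\{n\ell,\,n^2+n/\gamma\}$, which proves both inequalities.
\end{proof}

\section{Heat-kernel estimates on transitive graphs}
\label{sec:heat}

In this section $P$ is lazy simple random walk on a connected
vertex-transitive graph of degree $D$, and constants depend only on $D$. Thus
$\bar p_t=p_t(x,x)$ for every $x$. Let $\beta(r)$ be the size of a ball of
radius $r$.

\begin{theorem}[Tessera and Tointon {\cite[Corollary~1.5]{TT}}]
For each integer $d\ge1$ there is $C_d\ge1$ such that the following holds for
every connected locally finite vertex-transitive graph. If
$\beta(r)\le r^{d+1}/C_d$ for some integer $r\ge C_d$, then
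$\beta(r')\le C_d(r'/r)^d\beta(r)$ for all integers $r'\ge r$.
\end{theorem}

Put $\epsilon_d=C_d^{-d-1}$. If $\beta(r_1)\le\epsilon_dr_1^{d+1}$, then
\begin{equation}
 \beta(r')\le C_d(r'/r)^d\beta(r)\qquad(r_1\le r\le r').
 \label{eq:growth}
\end{equation}
Indeed, if $\beta(r)\le\epsilon_dr^{d+1}$, apply the theorem at $r$. Otherwise
$\beta(r)\ge(r/r_1)^d\beta(r_1)$, and we apply it at $r_1$.

\subsection{A large triangle diagram}

If $\triangle$ is large and the slowest modes do not account for it, then it
must come from many scales, each contributing a bounded amount.

\begin{lemma}[Critical scales]
\label{lem:critical}
There is $A_0=A_0(D)$ with the following property. If $\triangle\ge A_0$ and
$m\triangle\ge A_0\gamma^{-3}$, then $\diam\le C\gamma^{-1/2}$, and there is
an integer $1\le t_0\le1/\gamma$ such that
\begin{equation}
 \bar p_t\le Ct^{-3}\quad(1\le t\le t_0),\qquad
 \sum_{t=1}^{t_0}t^2\bar p_t\ge c\triangle .
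 \label{eq:critical}
\end{equation}
Consequently $\triangle\le C\log(2t_0)$, and $h_t\le Ct^{-5/2}$ for all
$t\ge1$.
\end{lemma}

\begin{proof}
Put $\cN(z)=m^{-1}\#\{j\ge1:1-\lambda_j\le z\}$ and $z_r=1/(4Dr^2)$. We first
recall the argument of~\cite{LOG} for
\begin{equation}
 \cN(z_r)\le4/\beta(r).
 \label{eq:embedding}
\end{equation}
Let $\Pi$ be the matrix of the spectral projection onto these eigenvalues.
Its diagonal entries equal $\cN=\cN(z_r)$, and its rows satisfy
$\sum_yP(x,y)\|\Pi_x-\Pi_y\|_2^2\le2z_r\cN$. Adjacent rows are thus at squared
distance at most $\cN/r^2$. For $d(x,y)\le r$ this gives
$2\cN-2\Pi(x,y)\le\cN$. Hence $\cN=\sum_y\Pi(x,y)^2\ge\beta(r)\cN^2/4$.

Now $\triangle\le1+2m^{-1}\sum_{j\ge2}(1-\lambda_j)^{-3}$. Eigenvalues with
$1-\lambda_j>z_1$ contribute at most $C$ to this bound. For $r$ a power of
two, those with $z_{2r}<1-\lambda_j\le z_r$ contribute at most
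$Cr^6/\beta(r)$. Such eigenvalues exist only if $r\le\gamma^{-1/2}$.

If $\beta(r)>\epsilon_6r^7$ for all these $r$, then $\triangle\le C$. So for
$A_0$ large there is $r_1\le\gamma^{-1/2}$ with
$\beta(r_1)\le\epsilon_6r_1^7$. If $\diam\le4r_1$, the diameter bound follows.
Otherwise~\eqref{eq:growth} gives $\beta(\lfloor\diam/4\rfloor)\ge cm$. The
distance from a fixed vertex then has variance at least $c\diam^2$ and
Dirichlet form at most one. This again gives $\diam\le C\gamma^{-1/2}$.

Let $r_0$ be the least power of two with $\beta(r_0)\le\epsilon_5r_0^6$, and
put $t_0=\min\{r_0^2,\lfloor1/\gamma\rfloor\}$. By~\eqref{eq:embedding} and
minimality, $\cN(z)\le Cz^3$ for $z\ge r_0^{-2}$. For $1\le t\le t_0$, it
follows that
\[
 \bar p_t\le\sum_{k\ge0}e^{-k}\cN\bigl((k+1)/t\bigr)\le Ct^{-3}.
\]
For $r_0\le r\le\gamma^{-1/2}$, apply~\eqref{eq:growth} with $d=5$ and
$r'=\lceil C\gamma^{-1/2}\rceil\ge\diam$. This gives
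$r^6/\beta(r)\le Cr\gamma^{-5/2}/m$. Summing over powers of two, the
eigenvalues with $1-\lambda_j\le z_{r_0}$ contribute at most $C\gamma^{-3}/m$.
Every other nontrivial eigenvalue has $1-\lambda_j\ge c/t_0$, so that
$(1-\lambda_j)^{-3}\le C(1+\sum_{t=1}^{t_0}t^2\lambda_j^t)$. Therefore
\[
 \triangle\le C+C\sum_{t=1}^{t_0}t^2\bar p_t+C\gamma^{-3}/m .
\]
For $A_0$ large, this proves~\eqref{eq:critical}, and
$\triangle\le C\log(2t_0)$ follows. Finally, monotonicity gives
$h_t\le C\triangle/t^3$, which is at most $C\log(2t)/t^3$ for $t>t_0$.
\end{proof}

\subsection{The interaction of two touching walks}

\begin{lemma}[Lower tail of the interaction]
\label{lem:concentration}
After increasing $A_0$, the following holds in the setting of
Lemma~\ref{lem:critical}, with a constant $c_1=c_1(D)>0$. Let $t_2$ be an
integer with $t_0/(4\triangle)\le t_2\le t_0$. If $Y,Y'$ are independent walks
with fixed starting points at distance at most one, then
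\[
 \Pp\Bigl(\sum_{i,j,t=0}^{t_2}p_t(Y_i,Y'_j)<c_1\triangle\Bigr)
 \le\frac C\triangle .
\]
\end{lemma}

\begin{proof}
Suppose first that $Y_0=Y_0'$. For $k\ge0$ with $2^{k+1}\le t_2$, put
\[
 U_k=\sum_{i,j,t\in[2^k,2^{k+1})}p_t(Y_i,Y'_j),\qquad U=\sum_kU_k .
\]
By~\eqref{eq:critical}, $0\le U_k\le C$. Also
$\E U_k=\sum\bar p_{i+j+t}\ge2^{3k}\bar p_{2^{k+3}}$. The times $t_2<t\le t_0$
contribute at most $C\log(4\triangle)$ to the sum in~\eqref{eq:critical}.
Hence
\[
 \E U\ge c\sum_{8\le t\le t_2}t^2\bar p_t\ge c\triangle
\]
when $A_0$ is large.

Let $k<k'$, and condition on both walks up to time $a=2^{k+1}$. This
determines $U_k$. For a term of $U_{k'}$, the conditional mean is
$p_{i+j+t-2a}(Y_a,Y'_a)\le\bar p_{i+j+t-2a}$, and $i+j+t-2a\ge2^{k'}$. The
sequence $\bar p_v$ is convex and nonincreasing. For $v\ge2^{k'}$, its
decrements therefore satisfy
\[
 \bar p_v-\bar p_{v+1}\le2^{1-k'}\bar p_{2^{k'-1}}\le C2^{-4k'}.
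\]
The conditional mean of $U_{k'}$ is thus at most $\E U_{k'}+C2^{k-k'}$. It
follows that $\Cov(U_k,U_{k'})\le C2^{k-k'}\E U_k$, and so
$\Var U\le C\,\E U$. Chebyshev's inequality gives
$\Pp(U<c_1\triangle)\le C/\triangle$ for a suitable $c_1$.

For adjacent starting points, condition on the first step of $Y'$ and discard
$Y_0'$, which does not occur in $U$. This costs a factor at most $2D$.
\end{proof}

\section{A Geodesic Obstruction}
\label{sec:lower}

We now work under either hypothesis of Theorem~\ref{thm:main}. In part (i),
take $A=A_0(D)$. Constants may depend on $D$ and $A$.

\begin{proposition}[Lower bound at scale $\ell$]
\label{prop:lower}
There is a constant $C_0$ such that $\tau_n\ge cn\ell$ for every integer
$\ell$ with
\[
 C_0/\gamma\le\ell\le n/20,\qquad n\ell^2\le m\triangle .
\]
\end{proposition}

We take $C_0$ large whenever needed; note that $\ell\ge C_0$. Call the graph
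\emph{critical} if $\triangle>A$. A critical graph is transitive and has
$m\triangle\ge\ell^3\ge A\gamma^{-3}$, so Section~\ref{sec:heat} applies to
it. Whether or not the graph is critical,
\begin{equation}
 h_t\le Ct^{-5/2},\qquad \triangle\le C\log\ell,\qquad
 \min\{\ell,\diam\}\,\triangle^3\le C\ell .
 \label{eq:facts}
\end{equation}
Put $\varepsilon=\triangle/\ell^2$. The definition of $\triangle$ gives
$\sum_{t\ge a}h_t\le\triangle/a^2$ and $h_t\le C\triangle/t^3$. Hence
\begin{equation}
 \frac nm\le\varepsilon,\qquad
 \ell\,\bar p_\ell+\sum_{t=0}^n\bar p_{\ell+t}\le C\varepsilon .
 \label{eq:eps}
\end{equation}

\subsection{The test function}

By~\eqref{eq:facts}, there is a constant integer $R\ge1$ with
$(D+1)\sum_{t\ge R}th_t\le1/4$. Call a pair $(x,y)$ \emph{admissible} if there
is a geodesic $z_{-R},\dots,z_{L+R}$ with $z_0=x$, $z_L=y$ and
$2\le L\le\ell$. Let $\varrho(x,y)=p_\ell(x,y)/m$.

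The admissible pairs have $\varrho$-measure at least $c$. To see this, draw
$(x',y')$ from $p_{\ell-2R}/m$. Their distance is at least $2R+2$ with
probability at least $1-(D+1)^{2R+1}\bar p_{\ell-2R}\ge1/2$. Run independent
walks of $R$ steps from $x'$ and $y'$. The resulting pair has law $\varrho$.
With conditional probability at least $(2D)^{-2R}$, both walks follow a fixed
geodesic between $x'$ and $y'$, and the pair is then admissible.

Fix a geodesic for each admissible pair. Put
$\Gamma=\{z_1,\dots,z_{L-1}\}$, and let $\cZ$ be the set of vertices within
distance one of $\Gamma$. Then $|\cZ|\le(D+1)L$. The stationary probability of
the word $z_0,\dots,z_L$ is
\[
 \omega=m^{-1}(2D)^{-L}.
\]

Let $t_1=\lfloor\ell/(2\triangle)\rfloor\ge\ell/(4\triangle)$ and
$\psi(v)=\min\{1,(v/t_1-1)_+\}$. On a critical graph, put
\[
 t_2=\min\{t_0,t_1\},\qquad g=\frac1{c_1\triangle}\sum_{t=0}^{t_2}p_t .
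\]
Otherwise put $t_2=0$ and $g=0$. For count vectors $k,k'$ with total masses
$|k|,|k'|$, define
\[
 \chi(k,k')=\sum_{u,u'}k_uk'_{u'}g(u,u'),\qquad
 \Phi(k,k')=\psi(v)\min\Bigl\{1,\frac v\ell+\chi(k,k')\Bigr\},
\]
where $v=\min\{|k|,|k'|\}$. Thus $\Phi=0$ for $v\le t_1$, and $\Phi=1$ for
$v\ge\ell$.

A count vector $k$ of any total mass is \emph{bridged} if it equals one at
$z_0,\dots,z_L$ and zero elsewhere in $\cZ$. For such $k$, consider the
subgraph induced on $\operatorname{supp}(k)\setminus\Gamma$. Let $k^x$ and
$k^y$ be the restrictions of $k$ to the components of $x$ and $y$. Our test
function is
\[
 F(k)=F_{x,y}(k)=
 \begin{cases}
 0,&k\text{ is not bridged},\\
 1,&k\text{ is bridged and the two components coincide},\\
 \Phi(k^x,k^y),&\text{otherwise}.
 \end{cases}
\]

\begin{lemma}[Variance]
\label{lem:variance}
For every admissible pair, $\Var F(K_0)\ge cn\omega$.
\end{lemma}

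\begin{proof}
A walk from $z_{-R}$ hits $\cZ$ within $n$ steps with probability at most
\[
 (D+1)\sum_{j=1}^{L-1}\ \sum_{t=R+j-1}^n\bar p_t
 \le(D+1)\Bigl(\ell\varepsilon+\sum_{t\ge R}th_t\Bigr)\le\frac12 .
\]
The vertices $z_{-1},\dots,z_{-R}$ lie outside $\cZ$. So a walk from $x$
avoids $\cZ$ at times $1,\dots,n$ with probability at least $(2D)^{-R}/2$. The
same holds for $y$.

There are at least $n/2$ positions for the word $z_0,\dots,z_L$ that leave at
least $\ell$ letters of the window on each side. For each position, the
probability of seeing this word and no other visit to $\cZ$ is at least
$c\omega$. These events are disjoint, and $F(K_0)=1$ on each of them. Thus
$\E F(K_0)^2\ge cn\omega$. Finally $\Pp(F(K_0)\ne0)\le n/m\le1/2$, so the
variance is at least half the second moment.
\end{proof}

\subsection{The averaged energy}

\begin{lemma}[Energy]
\label{lem:energy}
Summing over admissible pairs,
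\[
 \sum_{(x,y)}\varrho(x,y)\,\frac{\cD(F_{x,y})}{\omega_{x,y}}\le\frac C\ell .
\]
\end{lemma}

\begin{proof}
Let $K^-$ be the count vector of $X_0,\dots,X_{n-2}$. Compare $K_0$ and $K_1$
with the counts of their common letters. By stationarity and reversal,
\[
 \cD(F)\le2\,\E\{F(K_0)-F(K^-)\}^2 .
\]
The difference vanishes unless $K_0$ or $K^-$ is bridged.

\smallskip\noindent\emph{Step 1: words that end inside the geodesic.}
Consider a word of length $n$ or $n-1$ with bridged counts and an end letter
$z_i\in\Gamma$. Read it from that end. Each $z_j$ is visited once, so the word
first follows the geodesic to $x$ or to $y$, say to $x$. The remaining
vertices of $\Gamma$ can then be reached only through $y$. The word therefore
continues with a path from $x$ to $y$, followed at once by
$z_{L-1},\dots,z_{i+1}$ if $i<L-1$.

Altogether, such words have probability at most
$CL\omega\sum_{t\le n}p_t(x,y)$. We have
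$\sum_{x,y}\varrho(x,y)p_t(x,y)\le\bar p_{\ell+t}$.
By~\eqref{eq:facts} and~\eqref{eq:eps}, their contribution is at most
$C\min\{\ell,\diam\}\varepsilon\le C/\ell$.

\smallskip\noindent\emph{Step 2: decomposition at the traversal.}
Any other word with bridged counts traverses $z_0,\dots,z_L$ in consecutive
steps and has no other visit to $\cZ$. By symmetry, it suffices to treat a
traversal from $y$ to $x$. Suppose that $a'$ letters of the length-$n$ window
precede it and $a$ letters follow it, so that $a+a'=n-1-L$. The traversal has
probability $\omega$. Given the traversal, the future $Y$ and the reversed
past $Y'$ are independent walks from $x$ and $y$.

Let $\Phi_{a,a'}$ and $\chi_{a,a'}$ be the values of $\Phi$ and $\chi$ at the
counts of $Y_0,\dots,Y_a$ and $Y'_0,\dots,Y'_{a'}$. Put $f_{a,a'}=1$ if these
two paths come within distance one, and $f_{a,a'}=\Phi_{a,a'}$ otherwise. Both
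$f_{-1,a'}$ and $\Phi_{-1,a'}$ are zero. For the words under consideration,
$F(K^-)=f_{a-1,a'}$. Also $F(K_0)=f_{a,a'}$, except that $F(K_0)=0$ when
$a=\zeta$, where $\zeta=\inf\{i\ge1:Y_i\in\cZ\}$.

Let $\bar\E$ and $\bar\Pp$ denote integration over the two walks and over
admissible pairs with weight $\varrho$. It remains to bound
\[
 S_1=\bar\E\sum_a\one_{\{\zeta=a\}}f_{a-1,a'}^2,\qquad
 S_2=\bar\E\sum_a(f_{a,a'}-f_{a-1,a'})^2
\]
by $C/\ell$. For fixed $i,j$, the definition of $\varrho$ gives
\begin{equation}
 \bar\Pp(Y_i=u,\ Y'_j=u')\le m^{-1}p_{i+\ell+j}(u,u')\le m^{-1}\bar p_{\ell+j}.
 \label{eq:pair}
\end{equation}

\smallskip\noindent\emph{Step 3: returns to the geodesic.}
For $a\le t_1$, the value $f_{a-1,a'}$ is zero unless the paths touch. The
events $\{\zeta=a\}$ are disjoint. By~\eqref{eq:pair} and~\eqref{eq:eps}, these
terms contribute at most $Ct_1\varepsilon\le C/\ell$ to $S_1$. For each pair
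$(x,y)$, the other terms contribute at most
\[
 |\cZ|\sum_{a=t_1+1}^n\bar p_a\le CL\Bigl(\varepsilon+\frac\triangle{t_1^2}\Bigr)
 \le\frac{CL\triangle^3}{\ell^2}\le\frac C\ell .
\]

\smallskip\noindent\emph{Step 4: the terms of $S_2$.}
A term vanishes if $a,a'\ge\ell$. It is thus enough to consider, for each
fixed $0\le b<\ell$, the term with $a=b$ and the term with $a'=b$. The other
index depends on $L$ and lies between $2\ell$ and $n$.

For the first term, put $\kappa_j=\bar p_{\ell+j}$ and let $j$ range over
$[0,n]$. For the second, put $\kappa_j=\bar p_\ell$ and let $j$ range over
$[0,b]$. In both cases, for $i\in\{a,(a-t_2)_+\}$,
\begin{equation}
 \bar\Pp(Y_i=u,\ Y'_j=u')\le\frac{\kappa_j}m,\qquad
 \sum_j\kappa_j\le\sum_j\kappa_{(j-t_2)_+}\le C\varepsilon .
 \label{eq:domination}
\end{equation}
For the first term this follows from~\eqref{eq:pair} and~\eqref{eq:eps}. For
the second, $i\ge\ell$, so given $(x,y)$ and $Y'$ the law of $Y_i$ is bounded
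by $\bar p_\ell$. The law of $Y'_j$ under $\bar\Pp$ is bounded by $1/m$.

Let $E_a$ be the event that $\Phi_{a,a'}<1$ and $d(Y_a,Y'_j)\le1$ for some
$j\le a'$. The definitions give
\begin{equation}
 |f_{a,a'}-f_{a-1,a'}|\le\one_{E_a}+\frac3\ell+\sum_{j\le a'}g(Y_a,Y'_j)
 +\one_{\{a<2t_1\}}\frac{\chi_{a,a'}}{t_1}.
 \label{eq:increment}
\end{equation}

\smallskip\noindent\emph{Step 5: the interaction terms.}
By~\eqref{eq:domination} and the Markov property of $Y'$,
\begin{align*}
 \bar\E\Bigl(\sum_jg(Y_a,Y'_j)\Bigr)^2
 &\le2\sum_j\kappa_j\sum_{k=0}^n\frac{\tr(g^2P^k)}m
 \le\frac{C\varepsilon}{\triangle^2}\sum_{t,t'=0}^{t_2}\sum_{k=0}^n\bar p_{t+t'+k}\\
 &\le\frac{C\varepsilon}{\triangle^2}\Bigl(\frac{\ell^2n}m+\triangle\Bigr)
 \le\frac C{\ell^2}.
\end{align*}
For $a<2t_1$, apply this bound at each time $0,\dots,a$ and use Minkowski's
inequality to get $\bar\E\chi_{a,a'}^2\le Ct_1^2/\ell^2$. The last three terms
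of~\eqref{eq:increment} thus have mean square at most $C/\ell^2$. Summed over
$b$, they contribute at most $C/\ell$.

\smallskip\noindent\emph{Step 6: contacts.}
By~\eqref{eq:domination}, $\bar\Pp(E_a)\le C\varepsilon$. If the graph is not
critical, the sum over $b$ is at most $C\ell\varepsilon\le C/\ell$. If it is
critical, the values $b<2t_1$ contribute at most $Ct_1\varepsilon\le C/\ell$.

Suppose finally that the graph is critical and $b\ge2t_1$. The factor $\psi$
then equals one, so $E_a$ implies $\chi_{a,a'}<1$. Fix a contact time
$j\le a'$. Take the $t_2$ steps of $Y$ before time $a$. Take the $t_2$ steps of
$Y'$ before time $j$ if $j\ge t_2$, and after time $j$ otherwise. Both segments
lie in the window, because $a,a'\ge2t_2$.

By~\eqref{eq:domination}, the joint law of these segments is at most
$m\kappa_{(j-t_2)_+}$ times that of two independent stationary segments. Under
the latter law, $d(Y_a,Y'_j)\le1$ has probability $(D+1)/m$. Given $Y_a$ and
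$Y'_j$, the segments read from these points are independent walks. By
Lemma~\ref{lem:concentration}, their contribution to $\chi_{a,a'}$ is less
than one with probability at most $C/\triangle$. Summing over $j$ gives
\[
 \bar\Pp(E_a)\le C\varepsilon/\triangle=C/\ell^2 .
\]
The sum over $b$ is again at most $C/\ell$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The admissible pairs have $\varrho$-measure at least $c$. By
Lemma~\ref{lem:energy}, one of them satisfies $\cD(F)\le C\omega/\ell$.
Lemma~\ref{lem:variance} then gives $\tau_n\ge cn\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from~\eqref{eq:upper-gap}, since $\sT_*=\sT$ in (i)
and $\sT_*\le Am$ in (ii). For the lower bounds, Lemma~\ref{lem:known} gives
$\tau_n\ge n/\gamma$. Put
\[
 \ell=\bigl\lfloor\min\{n/20,\sqrt{m\triangle/n}\}\bigr\rfloor .
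\]
If $\ell\ge C_0/\gamma$, Proposition~\ref{prop:lower} gives
$\tau_n\ge c\min\{n^2,\sqrt{nm\triangle}\}$. Otherwise this minimum is at most
$Cn/\gamma$, and the same inequality holds. It remains to note that
$m\triangle\ge\max\{m,\sT\}$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:kls} and~\ref{cor:constants}]
We have $\min\{n^2,\sqrt{n\sT}\}\le n\sT^{1/3}$, and the two sides are
comparable at $n=\lceil\sT^{1/3}\rceil$ when $\sT\ge1$. With
Lemma~\ref{lem:known}, this gives the first formula of
Corollary~\ref{cor:kls}. On the torus, $\gamma\asymp L^{-2}$ and
$\sT\asymp L^6\sum_{k\in\mathbb Z^d,\,0<|k|\le L}|k|^{-6}$. On expanders,
$h_t\le(1-\gamma)^t$, so $\triangle$ is bounded and
Theorem~\ref{thm:main}(ii) applies.

Let $\mathsf K=\sum_{j\ge2}(1-\lambda_j)^{-1}$, so that
$\sT^{1/3}\le\mathsf K$. From any state, $\mathsf K$ is the mean time to hit an
independent target of law $\pi$~\cite{LPW}. For a lazy reversible chain,
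$\tmix$ is at most a constant times the worst-case mean of an optimal rule for
stopping at $\pi$~\cite{PS}. Thus $\tmix\le C\mathsf K$,
and~\eqref{eq:upper-mix} gives $\tau_n\le Cn\mathsf K$. The bounds involving
$\pi_*$ follow from~\eqref{eq:upper-gap} and $\sT_*\le\gamma^{-3}/\pi_*$. For
symmetric kernels $\pi_*=1/m$. The order $m^{1/3}$ is attained by
$4$-regular expanders, which exist for all large $m$.
\end{proof}

\section{Conclusion}

On transitive graphs of bounded degree, the count gap is determined up to
constants by the window length and two spectral quantities, $\gamma$ and
$\sT$. Linear statistics detect only $\gamma$. They miss the slow erasure of
individual strands, which dominates when $1/\gamma\ll n\ll\gamma^2\sT$. For a
general aperiodic kernel, Theorem~\ref{thm:upper} shows that a large value of
$\tau_n/n$ requires either slow mixing or a large triangle diagram.

We have not obtained a matching lower bound for every kernel. Our test
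function uses bounded degree together with transitivity or a bounded
$\triangle$. A two-sided formula for all reversible kernels would have to
include both this geodesic obstruction and the rare-state obstruction
of~\cite{XZ}.

\begin{thebibliography}{99}

\bibitem{AN} M.~Aizenman and C.~M. Newman, Tree graph inequalities and
critical behavior in percolation models, \emph{J. Stat. Phys.} 36 (1984).

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture, arXiv:2610.05474.

\bibitem{Hermon} J.~Hermon, Some inequalities for reversible Markov chains and
branching random walks via spectral optimization, arXiv:1908.08525.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits, Isoperimetric problems
for convex bodies and a localization lemma, \emph{Discrete Comput. Geom.} 13
(1995).

\bibitem{Lawler} G.~F. Lawler, \emph{Intersections of Random Walks},
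Birkh\"auser, 1991.

\bibitem{LPW} D.~A. Levin and Y.~Peres, with contributions by E.~L. Wilmer,
\emph{Markov Chains and Mixing Times}, second edition, American Mathematical
Society, 2017.

\bibitem{LOG} R.~Lyons and S.~Oveis Gharan, Sharp bounds on random walk
eigenvalues via spectral embedding, \emph{Int. Math. Res. Not.} (2018);
arXiv:1211.0589.

\bibitem{Mansfield} M.~L. Mansfield, Monte Carlo studies of polymer chain
dimensions in the melt, \emph{J. Chem. Phys.} 77 (1982).

\bibitem{McLeish} D.~L. McLeish, A maximal inequality and dependent strong
laws, \emph{Ann. Probab.} 3 (1975).

\bibitem{PSSS} Y.~Peres, T.~Sauerwald, P.~Sousi and A.~Stauffer, Intersection
and mixing times for reversible chains, \emph{Electron. J. Probab.} 22 (2017);
arXiv:1412.8458.

\bibitem{PS} Y.~Peres and P.~Sousi, Mixing times are hitting times of large
sets, \emph{J. Theoret. Probab.} 28 (2015); arXiv:1108.0133.

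\bibitem{Posa} L.~P\'osa, Hamiltonian circuits in random graphs,
\emph{Discrete Math.} 14 (1976).

\bibitem{Schapira} B.~Schapira, Branching capacity of a random walk range,
arXiv:2303.17830.

\bibitem{TT} R.~Tessera and M.~C.~H. Tointon, A finitary structure theorem for
vertex-transitive graphs of polynomial growth, \emph{Combinatorica} 41 (2021);
arXiv:1908.06044.

\bibitem{XXZ} Xiang, Xin and Zhang, preprint, 2026, as described
in~\cite[Section~1.4]{XZ}.

\bibitem{XZ} Y.~Xiang and Z.~Zhang, Poincar\'e's inequality on sliding-window
occupation count kernels and the optimal normalized spectral-gap constant,
arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
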